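\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\noindent\textit{Proof}:~}{\hfill$\Box$\vskip 2mm}

\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\bil}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{\Large\textbf{Automorphism Groups of Paige Loops via Traces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a field $F$, let $M(F)$ be the simple Moufang loop of split octonions of
norm one, taken up to sign. Nagy and Vojt\v{e}chovsk\'y showed that if $F$ is
perfect, then all automorphisms of $M(F)$ come from semilinear automorphisms of
the octonions, so that $\aut{M(F)}\cong G_2(F)\rtimes\aut{F}$. We give a short
proof that works over every field. It needs only linear algebra and the identity
$t(ab)+t(a^{-1}b)=t(a)t(b)$ for the trace, and it uses neither triality nor the
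description of automorphisms of Chevalley groups.
\end{abstract}

\section{Introduction}

\noindent Very little background is needed for this note, and we collect all of
it here. The facts about octonions that we quote can be found in
\cite[Chapter 1]{SprVel}.

A \emph{loop} is a set with a binary operation that has a neutral element and
whose left and right translations are bijective. It is \emph{Moufang} if it
satisfies $((xy)x)z=x(y(xz))$.

Throughout, $F$ is an arbitrary field. The \emph{split octonion algebra}
$O=O(F)$ consists of Zorn's vector matrices, with diagonal entries in $F$,
off-diagonal entries in $F^3$, and multiplication
\[
\begin{pmatrix}\lambda_1&u_1\\ v_1&\mu_1\end{pmatrix}
\begin{pmatrix}\lambda_2&u_2\\ v_2&\mu_2\end{pmatrix}
=
\begin{pmatrix}
\lambda_1\lambda_2+u_1\cdot v_2&\lambda_1u_2+\mu_2u_1-v_1\times v_2\\
\lambda_2v_1+\mu_1v_2+u_1\times u_2&\mu_1\mu_2+v_1\cdot u_2
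\end{pmatrix}.
\]
We identify $F$ with the \emph{scalars} $F1\subset O$. The \emph{norm} of
$x=\bigl(\begin{smallmatrix}\lambda&u\\ v&\mu\end{smallmatrix}\bigr)$ is
$N(x)=\lambda\mu-u\cdot v$. The bilinear form $\bil{x}{y}=N(x+y)-N(x)-N(y)$ is
nondegenerate in every characteristic, and $t(x)=\bil{x}{1}=\lambda+\mu$ is the
\emph{trace} of $x$. All $x$, $y\in O$ satisfy $N(xy)=N(x)N(y)$ and
\begin{equation}\label{Eq:Quadratic}
    x^2-t(x)x+N(x)=0.
\end{equation}

The elements of norm one form a Moufang loop $O^*$, in which $a^{-1}=t(a)-a$ and
hence $t(a^{-1})=t(a)$. Left and right multiplications by elements of $O^*$
preserve the norm, and therefore the bilinear form. So for $a$, $b\in O^*$ we have
\begin{equation}\label{Eq:Form}
    t(a^{-1}b)=\bil{a}{b},\qquad \bil{ab}{b}=\bil{ba}{b}=t(a).
\end{equation}
Taking traces in $ab+a^{-1}b=t(a)b$ gives the \emph{trace identity}
\begin{equation}\label{Eq:Trace}
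    t(ab)+t(a^{-1}b)=t(a)t(b),
\end{equation}
which is classical for $SL_2$, where it is associated with Fricke.

The \emph{Paige loop} over $F$ is $M(F)=O^*/\{\pm1\}$. It is simple and not
associative \cite{Paige}, and the finite Paige loops are the only finite simple
Moufang loops that are not groups \cite{Liebeck}. Nagy and Vojt\v{e}chovsk\'y
\cite{NV} determined $\aut{M(F)}$ for perfect $F$; see also their survey
\cite[Section 7]{NVsurvey}. They pass from the loop to its $3$-net and then to
its group with triality, in the sense of Doro \cite{Doro}. They identify this
group with the Chevalley group $D_4(F)$, apply Steinberg's description of
$\aut{D_4(F)}$, and compute the centralizer of the graph automorphisms.

The idea of the present proof is that the loop knows when two nonscalar elements
have the same trace up to sign. An automorphism of $M(F)$ therefore permutes the
traces up to sign, and (\ref{Eq:Trace}) forces this permutation to come from a
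field automorphism. Once the field automorphism is removed, the same identity
shows that the signs can be chosen so that inner products are preserved, and a
linear extension results.

\section{The Extension of Automorphisms}

\noindent A \emph{semilinear automorphism} of $O$ is a bijection $\alpha$ that
preserves sums and products and satisfies $\alpha(\lambda x)=\tau(\lambda)\alpha(x)$
for some $\tau\in\aut{F}$. Those with $\tau=\mathrm{id}$ form the group $G_2(F)$
\cite[Chapter 2]{SprVel}, and $\aut{F}$ acts on $O$ entry by entry. Thus the
semilinear automorphisms form the group $G_2(F)\rtimes\aut{F}$. Applying $\alpha$
to (\ref{Eq:Quadratic}) shows that $t(\alpha(x))=\tau(t(x))$ and
$N(\alpha(x))=\tau(N(x))$ for nonscalar $x$, and for scalars this is clear. So
$\alpha$ induces an automorphism of $M(F)$.

The plan of extending a loop automorphism directly to $O$ is due to
Vojt\v{e}chovsk\'y \cite{Vojtech}, who carried it out for $F=\mathbb F_2$ by means
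of doubling triples and an orbit computation. He also observed that orthogonality,
and sums of norm one, can be read off from the multiplication of $O^*$, and that
every split octonion is a sum of two elements of norm one. Lemmas
\ref{Lm:Prescribe} and \ref{Lm:Traces} below are in the spirit of these
observations. We borrow two further devices. Additivity is derived from the
parallelogram law as by Jordan and von Neumann \cite{JvN}, and signs are
normalized against one fixed vector as phases are in Bargmann's proof of Wigner's
theorem \cite{Bargmann}.

We first show that three inner products of an element of norm one can be
prescribed at will.

\begin{lemma}\label{Lm:Prescribe}
Let $v_1,\dots,v_k$ be a basis of a subspace $V$ of $O$, where $k\le3$, and let
$\lambda_1,\dots,\lambda_k\in F$. Then there is $p\in O^*\setminus V$ with
$\bil{p}{v_i}=\lambda_i$ for all $i$.
\end{lemma}

\begin{proof}
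The norm vanishes on the $4$-dimensional space $U$ of vector matrices with zero
bottom row. Put $m=\dim(U\cap V)$. As $U$ is orthogonal to $U\cap V$, we have
$\dim(U\cap V^\perp)\ge4-(k-m)>m$. Hence some $w\in U\cap V^\perp$ lies outside
$V$. By nondegeneracy, there is $x\in O$ with $\bil{x}{w}=1$ and
$\bil{x}{v_i}=\lambda_i$ for all $i$. Then $p=x+(1-N(x))w$ has norm one and the
required inner products, and $p\notin V$ because $\bil{p}{w}=1$.
\end{proof}

In particular, every element of $F$ is the trace of a nonscalar element of $O^*$.
Let
\[
    X=\{a\in O^*\mid t(a)\ne0\}.
\]
For each nonzero $v\in O$ there is $p\in X$ with $\bil{p}{v}\ne0$: apply the lemma
to $1$, $v$, or to $1$ alone if $v$ is a scalar. It follows that \emph{$X$ spans
$O$}. It also follows that \emph{$X$ generates $O^*$}, since for $v\in O^*$ we have
$v=p(p^{-1}v)$, and $p^{-1}v\in X$ by (\ref{Eq:Form}).

The signs $\pm$ in a formula are always independent of one another. The next
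remark serves to remove them.

\begin{lemma}\label{Lm:Signs}
If $x_1+y_1=x_2+y_2\ne0$ in $F$, where $x_1=\pm x_2$ and $y_1=\pm y_2$, then
$x_1=x_2$ and $y_1=y_2$.
\end{lemma}

\begin{proof}
Otherwise both $x_1\ne x_2$ and $y_1\ne y_2$. Then the characteristic is not $2$,
and $x_1+y_1=-(x_2+y_2)$, so the sum is zero.
\end{proof}

Now fix $f\in\aut{M(F)}$. Call $a'\in O^*$ an \emph{image} of $a\in O^*$ if $f$
maps $\{a,-a\}$ to $\{a',-a'\}$. Until further notice, $a'$ denotes any image of
$a$. Note that $a'b'$ is an image of $ab$, that $a'^{-1}$ is an image of $a^{-1}$,
and that $a'$ is a scalar precisely when $a$ is.

\begin{lemma}\label{Lm:Traces}
Let $a$, $b\in O^*$ be nonscalar. Then $t(a)=\pm t(b)$ if and only if
$t(a')=\pm t(b')$.
\end{lemma}

\begin{proof}
Since $f^{-1}$ is also an automorphism, and $b$ may be replaced by $-b$, it is
enough to show that $t(a)=t(b)=\lambda$ implies $t(a')=\pm t(b')$.

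Suppose first that $\bil{a}{b}=1$. Then $d=a-b$ has norm one, and
\[
    ad=\lambda a-1-ab=db^{-1}
\]
by (\ref{Eq:Quadratic}) and $b^{-1}=\lambda-b$. Hence $a'd'=\pm d'b'^{-1}$. Taking
the inner product with $d'$ and using (\ref{Eq:Form}), we get $t(a')=\pm t(b')$.

If $1$, $a$, $b$ are linearly independent, Lemma \ref{Lm:Prescribe} provides a
nonscalar $c\in O^*$ with $t(c)=\lambda$ and $\bil{c}{a}=\bil{c}{b}=1$, and the
first case applies to the pairs $a$, $c$ and $c$, $b$. If they are dependent, the
same lemma provides $c\in O^*$ of trace $\lambda$ outside $F+Fa=F+Fb$, and the
independent case applies to both pairs.
\end{proof}

The trace identity now produces the field automorphism.

\begin{proposition}\label{Pr:Field}
There is $\sigma\in\aut{F}$ such that $t(a')=\pm\sigma(t(a))$ for all $a\in O^*$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lm:Traces}, there is a map $s:F\to F$ with $t(a')=\pm s(t(a))$ for
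all nonscalar $a\in O^*$, and it induces a permutation of $F/\{\pm1\}$. A nonscalar
$a\in O^*$ has trace zero exactly when $a^2=t(a)a-1$ is a scalar. This property
passes to $a'$, so $s(0)=0$.

Given $x$, $y$, $z\in F$, use Lemma \ref{Lm:Prescribe} to choose
$a\in O^*\setminus F$ and then $b\in O^*\setminus(F+Fa)$ with $t(a)=x$, $t(b)=y$
and $\bil{a}{b}=z$. The elements $a^{-1}b$ and $ab$ are nonscalar, and their traces
are $z$ and $xy-z$. So (\ref{Eq:Trace}) for $a'$, $b'$ reads
\[
    s(x)s(y)=\pm s(xy-z)\pm s(z).
\]
Taking first $z=0$, and then $(x,y,z)=(u+v,1,v)$, we obtain
\begin{equation}\label{Eq:UpToSign}
    s(xy)=\pm s(x)s(y),\qquad s(1)=\pm1,\qquad s(u+v)=\pm s(u)\pm s(v).
\end{equation}

We claim that there is an additive map $\sigma:F\to F$ with $\sigma(1)=1$ and
$\sigma(u)=\pm s(u)$ for all $u$. In characteristic $2$, take $\sigma=s$.
Otherwise put $q(u)=s(u)^2$. By (\ref{Eq:UpToSign}), each of $q(u+v)$ and $q(u-v)$
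is one of the two squares $(s(u)+s(v))^2$ and $(s(u)-s(v))^2$. If $uv=0$, these
squares coincide. If $uv\ne0$, then $u+v\ne\pm(u-v)$, so $q(u+v)\ne q(u-v)$ and
both squares occur. In either case
\begin{align}
    q(u+v)+q(u-v)&=2q(u)+2q(v),\label{Eq:Sum}\\
    q(u+v)-q(u-v)&=\pm4s(u)s(v).\label{Eq:Difference}
\end{align}
Define $\sigma(u)=\frac14(q(u+1)-q(u-1))$. Then $\sigma(u)=\pm s(u)$ by
(\ref{Eq:Difference}), and $\sigma(1)=\frac14q(2)=1$ by (\ref{Eq:Sum}). Subtracting
(\ref{Eq:Sum}) for $u-1$, $v$ from (\ref{Eq:Sum}) for $u+1$, $v$ gives
\[
    \sigma(u+v)+\sigma(u-v)=2\sigma(u).
\]
The case $v=u$ shows that the right-hand side equals $\sigma(2u)$. Every pair of
elements of $F$ has the form $(u+v,u-v)$, so $\sigma$ is additive, as claimed.

For $u\ne0$, additivity yields
\[
    \sigma(uv)+\sigma(u(1-v))=\sigma(u)\sigma(v)+\sigma(u)\sigma(1-v)=\sigma(u)\ne0.
\]
Corresponding summands agree up to sign by (\ref{Eq:UpToSign}), so
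$\sigma(uv)=\sigma(u)\sigma(v)$ by Lemma \ref{Lm:Signs}. Thus $\sigma$ is a field
homomorphism. It is onto, because its image is closed under negation and meets
every set $\{y,-y\}$. Finally, the asserted formula also holds for $a=\pm1$, as
$\sigma(2)=2$.
\end{proof}

What is left is linear algebra.

\begin{theorem}\label{Th:Main}
Let $F$ be any field. Every automorphism of $M(F)$ is induced by a unique
semilinear automorphism of $O(F)$. Consequently,
$\aut{M(F)}\cong G_2(F)\rtimes\aut{F}$.
\end{theorem}

\begin{proof}
Let $f\in\aut{M(F)}$, and let $\sigma$ be as in Proposition \ref{Pr:Field}. After
composing $f$ with the entrywise action of $\sigma^{-1}$, we may assume that
$t(a')=\pm t(a)$ for all $a\in O^*$. Each $a\in X$ then has exactly one image of
trace $t(a)$, and from now on $a'$ denotes this image. For $a$, $b\in X$, the
trace identity gives
\[
    t(a'b')+t(a'^{-1}b')=t(ab)+t(a^{-1}b)=t(a)t(b)\ne0.
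\]
Corresponding summands again agree up to sign, so Lemma \ref{Lm:Signs} shows that
\begin{equation}\label{Eq:Exact}
    t(a'b')=t(ab),\qquad t(a'^{-1}b')=t(a^{-1}b).
\end{equation}
By (\ref{Eq:Form}), the second equality says that $\bil{a'}{b'}=\bil{a}{b}$.

Choose a basis $e_1,\dots,e_8$ of $O$ in $X$. The elements $e_i'$ have the same
nonsingular Gram matrix as the $e_i$. So they form a basis too, and the linear map
$\alpha$ with $\alpha(e_i)=e_i'$ is bijective and preserves the bilinear form. For
$a\in X$ and every $i$ we have
$\bil{\alpha(a)}{e_i'}=\bil{a}{e_i}=\bil{a'}{e_i'}$, whence $\alpha(a)=a'$.

Let $a$, $b\in X$. If $ab\in X$, then $\alpha(ab)=a'b'$ by (\ref{Eq:Exact}).
Otherwise $a^{-1}b\in X$ by (\ref{Eq:Trace}), so $\alpha(a^{-1}b)=a'^{-1}b'$ by
(\ref{Eq:Exact}), and once more
\[
    \alpha(ab)=\alpha(t(a)b-a^{-1}b)=t(a')b'-a'^{-1}b'=a'b'.
\]
Since $X$ spans $O$, the map $\alpha$ is an automorphism of the algebra $O$. Since
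$X$ generates $O^*$, the automorphism of $M(F)$ induced by $\alpha$ is $f$.

For uniqueness, let $\beta$ be a semilinear automorphism, with field automorphism
$\tau$, such that $\beta(a)=\pm a$ for all $a\in O^*$. Taking traces gives
$\tau(x)=\pm x$ for all $x\in F$. As $\tau(x)+\tau(1-x)=x+(1-x)$, Lemma
\ref{Lm:Signs} shows that $\tau=\mathrm{id}$. Then $\beta$ is linear and preserves
traces, so it fixes each element of the spanning set $X$, and $\beta=\mathrm{id}$.
\end{proof}

For perfect $F$, Theorem \ref{Th:Main} is the main result of \cite{NV}, where
perfectness is assumed in order to apply Steinberg's theorem. The argument above
has no such step, so it covers imperfect fields as well. The only fact about
groups of Lie type that we have quoted is that the linear automorphisms of $O(F)$
form the group $G_2(F)$. It is also used in \cite{NV}, and here it serves only to
name the answer.

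\end{document}
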